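\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\floatname{algorithm}{Policy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\optm}{\mathrm{OPT}^-}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Optimal and Near-Optimal Round-Robin Policies\\ for Multiple Submodular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Round-Robin protocol, $n\ge2$ agents take turns picking items, each trying to maximize her own submodular objective under her own constraint. Amanatidis, Birmpas, Lazos, Leonardi and Reiffenh\"auser proved that a greedy agent with a monotone objective and a $p$-system constraint secures a $1/(n+p)$ fraction of the best value available at her first turn, whatever the others do. We give randomized polynomial-time policies with better guarantees. For a matroid constraint we obtain the fraction $(1-\eps)/n$ for every $n\ge 2$, where $1/n$ is the limit even with unbounded computation. The same holds for an intersection of $p$ matroids when $n\ge4p+2$. For arbitrary $p$-systems we lower the ratio from $n+p$ to $n+p-\big(\frac{n-1}{n+2p+1}\big)^2$, which is $n+p-1+O(p/n)$, and we prove that no policy making polynomially many queries has a ratio below $n+p-1$, for any $n$ and $p$. For non-monotone objectives we lower the ratio from $4n+4p+2$ to $n+p+2\sqrt{n+p-1}$, so the leading constant is optimal there too.
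\end{abstract}

\section{Introduction}

Suppose that $n$ agents need disjoint subsets of one ground set, and that each has her own submodular objective and her own feasibility constraint. The Round-Robin protocol settles their competition without learning anything about them: it lets them pick one item at a time in a fixed cyclic order. All the computation is left to the agents, so the protocol is only as good as the policies available to them.

Amanatidis et al.~\cite{ABLLR} analyzed the greedy policy in this setting. Their benchmark $\optm$ is the best value that an agent could obtain from the items still present at her first turn. Their main theorem says that a greedy agent with a monotone objective and a $p$-system constraint obtains at least $\optm/(n+p)$, regardless of how the others pick. Each term has a reason. Competition alone rules out more than $\optm/n$, and a polynomial-time agent loses a factor $p$ even when she is alone~\cite{BV}. This leaves open how the two losses combine. What is the best guarantee of a polynomial-time policy, and when does the constraint cost anything beyond the unavoidable factor $n$?

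\smallskip
\noindent\textbf{Our Contribution.}
We keep the protocol and the benchmark and change the policy. A policy has \emph{ratio} $\rho$ if its expected value is at least $\optm/\rho$ against every behavior of the other agents. Table~\ref{tab} lists the bounds.

\begin{itemize}
\item \textbf{Optimal policies for matroids.} For every $n\ge2$, an agent with a matroid constraint can secure $(1-\eps)\optm/n$ (Theorem~\ref{thm:matroid}). Ratio $n$ was shown in~\cite{ABLLR} only for cardinality constraints. We obtain the same guarantee for intersections of $p$ matroids when $n\ge4p+2$ (Theorem~\ref{thm:intersection}).

\item \textbf{An improvement for every $p$-system.} A greedy policy that postpones half of its choices has ratio strictly below $n+p$ for all $n\ge2$ and $p\ge1$. Its ratio is at most $n+p-1+4(p+1)/n$ (Theorem~\ref{thm:system}).

\item \textbf{A lower bound for all $n$ and $p$.} On general $p$-systems the two losses do add up. No policy with polynomially many queries has ratio below $n+p-1$ (Theorem~\ref{thm:lower}). This is exactly tight for additive objectives. For monotone submodular objectives and fixed $p$, it determines the optimal ratio up to an additive $O(1/n)$.

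\item \textbf{Non-monotone objectives.} A sampling policy has ratio $n+p+2\sqrt{n+p-1}$ (Theorem~\ref{thm:nonmonotone}). This is optimal up to a factor $1+o(1)$ as $n+p$ grows.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
\toprule
Objective & Constraint & Ratio in \cite{ABLLR} & This paper & Lower bound\\
\midrule
monotone & matroid & $n+1$ & $n+\eps$ & $n$\\
monotone & $p$ matroids, $n\ge4p+2$ & $n+p$ & $n+\eps$ & $n$\\
monotone & $p$-system & $n+p$ & $n+p-\big(\frac{n-1}{n+2p+1}\big)^2$ & $n+p-1$\\
non-monotone & $p$-system & $4n+4p+2$ & $n+p+2\sqrt{n+p-1}$ & $n+p-1$\\
\bottomrule
\end{tabular}
\caption{Ratios of polynomial-time policies for $n\ge2$. Our policies are randomized and those of~\cite{ABLLR} are deterministic. The lower bound $n$ is elementary; $n+p-1$ is proved here.}
\label{tab}
\end{table}

\noindent\textbf{Technical Challenges.}
The bound $n+p$ is tight for greedy (Example~\ref{ex:greedy}). One greedy pick can block $p$ optimal items and make one more redundant, while the others take $n-1$ optimal items. A better policy has to look ahead. It is not enough to compute a good solution and then pick inside it, because the offline loss is then multiplied by $n$.

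For matroids we maintain a fractional solution $x$ and evaluate it by sampling each item $e$ with probability $1-2^{-x_e}$. Continuous greedy finds an $x$ worth half of the optimum, and we round it, one pick at a time, to a set worth a $2/n$ fraction of that. The base $2$ matters: with it, the gain from picking the most endangered item pays for both the matroid exchange and the opponents' next picks, with nothing to spare when $n=2$.

General $p$-systems have no exchange property, and need a different idea. The agent cannot tell whether her greedy choice is an optimal item or a substitute for one. She therefore tosses a coin, and either picks it or holds it in reserve. A reserved substitute helps her in either event. If the opponents take it, they waste a move. If she picks it later, the items they can take in that round are worth less.

\smallskip
\noindent\textbf{Related Work.}
The closest work is~\cite{ABLLR}, and we know of no later improvement of its bounds. That paper also proves that it is NP-hard to beat greedy on every instance where this is possible. There is no conflict with our results, which concern worst-case guarantees. Greedy picking with unconstrained submodular valuations has also been studied for maximin shares~\cite{BK} and weighted envy-freeness~\cite{MSST}.

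For a single agent with a monotone objective, greedy has ratio $p+1$ on $p$-systems~\cite{FNW}, and continuous greedy has ratio $e/(e-1)$ on matroids~\cite{CCPV}. Recent work improves on greedy by a constant factor for intersections of many matroids~\cite{FW26,ST26}, and Hajiaghayi and Mittal~\cite{HM} determine the leading constant for additive objectives. None of these algorithms faces an opponent.

Several of our tools are borrowed. Sampling with probabilities of the form $1-e^{-x_e}$ appears in~\cite{CCPV,DRY,FNS}, and Lemma~\ref{lem:start} is the usual continuous greedy argument. Local search on an auxiliary objective was used by Filmus and Ward~\cite{FilW}. Playing the most dangerous item according to a probabilistic potential goes back to Erd\H{o}s and Selfridge~\cite{ES}, and answering deletions by matroid exchanges to Lehman~\cite{Leh}. Our lower bound hides a large feasible set, as in~\cite{BV}. Section~\ref{sec:nonmonotone} adapts the sampled greedy method of Feldman, Harshaw and Karbasi~\cite{FHK} and of Cui et al.~\cite{Cui}, who obtain the offline ratio $(1+\sqrt p)^2$.

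\section{Preliminaries}

Objectives $f$ are non-negative and submodular, with $f(\emptyset)=0$. They are monotone except in Section~\ref{sec:nonmonotone}. We write $S+e$ for $S\cup\{e\}$ and $f(T\mid S)=f(S\cup T)-f(S)$; thus $f(e\mid S)=0$ for $e\in S$. Submodularity gives
\begin{equation}\label{eq:sub}
f(S\cup T)\le f(S)+\sum_{e\in T}f(e\mid S).
\end{equation}

\begin{definition}
Let $\I$ be a nonempty family of \emph{feasible} sets that is closed under taking subsets. A \emph{basis} of $Y$ is a maximal feasible subset of $Y$. For a real $p\ge1$, the family is a \emph{$p$-system} if $|J|\le p|I|$ for any two bases $I,J$ of the same set.
\end{definition}

Matroids are the $1$-systems, and an intersection of $p$ matroids is a $p$-system. A set $A\in\I$ \emph{blocks} $e$ if $A+e\notin\I$. If $O\in\I$ and $O'$ is the set of items of $O$ blocked by $A$, then $A$ is a basis of $A\cup O'$, and that set contains the feasible set $O'\cup(O\cap A)$. So in a $p$-system
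\begin{equation}\label{eq:block}
|\{o\in O: A\text{ blocks }o\}|\le p|A|-|A\cap O|.
\end{equation}
Objectives are given by value oracles and constraints by independence oracles. For an intersection of matroids there is one oracle per matroid.

\subsection{Round-Robin From One Agent's Point of View}

On a ground set of $m_0$ items the protocol runs for $\lceil m_0/n\rceil$ rounds. In each round the $n\ge2$ agents, in a fixed order, take at most one available item each. At the end every agent names a feasible subset of her items as her solution.

Fix one agent, with objective $f$ and constraint $\I$, and condition on everything before her first turn. Let $M$ be the set of items that are available then and are feasible as singletons, and let $m=|M|$. Fix a feasible $O\subseteq M$ of maximum value, so that $f(O)=\optm$. We assume $\optm>0$.

We analyze policies in the following game. There is a set $Q$ of \emph{live} items, initially $M$. The agent either stops or picks a live item, and after each pick an opponent \emph{deletes} at most $n-1$ live items. Picked and deleted items leave $Q$. The opponent knows the instance and all of the agent's past coin tosses.

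Any strategy for this game can be used in Round-Robin with the same guarantee. The agent regards the others' picks of live items as deletions. If there are fewer than $n-1$ of these after a pick, she declares further items deleted, until there are $n-1$ or $Q$ is empty. The game then ends within $\lceil m/n\rceil$ picks.

No policy has ratio below $n$, as $n$ items with $f(S)=|S|$ show. Greedy can be much closer to the other extreme.

\begin{example}\label{ex:greedy}
Let $p$ be an integer, and let the items be $a,a',b_1,\dots,b_p,d_1,\dots,d_{n-1}$. The objective counts items, except that $a$ and $a'$ together count as one. A set is infeasible if it contains $a$ and some $b_j$; this is an intersection of $p$ partition matroids. Then $\optm=n+p$. If greedy starts with $a$ and the opponent deletes the items $d_j$, greedy ends with value $1$.
\end{example}

\section{Optimal Policies for Matroid Constraints}\label{sec:matroid}

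For $x\in\mathbb{R}_{\ge0}^M$, let the random set $R(x)$ contain each item $e$ independently with probability $1-2^{-x_e}$. Given the agent's current set $S$, define
\[
H_S(x)=\E f(R(x)\mid S),\qquad g_e(x)=\E f(e\mid S\cup R(x)),\qquad w_e=f(e\mid S).
\]
We write $H$ for $H_S$ when $S$ is clear. Conditioning on whether $e\in R(x)$ gives
\begin{align}
H(x+s\one_e)-H(x)&=(1-2^{-s})\,g_e(x)\qquad(s\ge-x_e),\label{eq:step}\\
0\le g_e(x)&\le2^{-x_e}w_e.\label{eq:gw}
\end{align}
In particular, $\partial H/\partial x_e=g_e\ln2$. If $0\le y\le x$, then $R(x)$ is distributed as the union of independent sets $R(y)$ and $R(x-y)$, and the latter is empty with probability $2^{-\|x-y\|_1}$. Hence
\begin{equation}\label{eq:growth}
g_e(x)\le g_e(y)\le2^{\|x-y\|_1}g_e(x).
\end{equation}
Let $x^{-D}$ be $x$ with the coordinates in $D$ set to zero. Our potential, and the \emph{threat} of an item, are
\[
\Psi(S,x)=\frac n2f(S)+H_S(x),\qquad
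\tau_e(x)=(2^{x_e}-1)g_e(x)+(n-2)(1-2^{-x_e})w_e.
\]

Given $\eps\in(0,1)$, put
\[
\ell=\lceil26m^2/\eps\rceil,\qquad\zeta=1/\ell,\qquad V=\max_{e\in M}f(\{e\})\le\optm,\qquad\eta=\zeta V.
\]
Each time $x\in[0,1]^M$ changes, the agent uses fresh samples to compute estimates $\tilde g_e$ and $\tilde\tau_e$ of $g_e(x)$ and $\tau_e(x)$. The sampled marginals lie in $[0,V]$. By Hoeffding's inequality, polynomially many samples make any given polynomial number of estimates accurate to within $\eta$, with probability at least $1-\eps$. We will see that polynomially many estimates suffice as long as they are accurate; the agent stops if she exceeds that number. From now on we assume that all estimates are accurate.

For a single matroid, the agent keeps $\ell$ \emph{plans} $A_1,\dots,A_\ell\subseteq Q$ with $S\cup A_j\in\I$, and sets $x=\zeta\sum_j\one_{A_j}$. The initial plans come from Lemma~\ref{lem:start} below.

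\begin{algorithm}[ht]
\caption{One turn of an agent with a matroid constraint.}\label{pol:matroid}
\begin{algorithmic}[1]
\While{there are $j$, $a\in A_j$, $b\in Q\setminus A_j$ with $S\cup A_j-a+b\in\I$ and $\tilde g_b>\tilde g_a+4\eta$}
\State Replace $a$ by $b$ in $A_j$, and update $x$ and the estimates.
\EndWhile
\State If $x=0$, stop. Otherwise let $e$ maximize $\tilde\tau_e$ over the support of $x$.
\For{every $j$ with $S\cup A_j+e\notin\I$}
\State Among the $b\in A_j$ with $S\cup A_j-b+e\in\I$, remove one of least $\tilde g_b$ from $A_j$.\label{line:exchange}
\EndFor
\State Pick $e$. Remove $e$, and the items that the opponent deletes next, from all plans.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:matroid}
Let $n\ge2$. An agent with a monotone objective and a matroid constraint who follows Policy~\ref{pol:matroid} builds a feasible set $S$ with $f(S)\ge(1-\eps)\optm/n$, with probability at least $1-\eps$. The running time is polynomial in $m$, $n$ and $1/\eps$.
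\end{theorem}

\begin{proof}
We use two lemmas, which are proved after the theorem. The first is stated for several matroids, for use in Section~\ref{sec:intersection}. The polytope of a matroid is the convex hull of the indicator vectors of its independent sets.

\begin{lemma}\label{lem:start}
Let $\I$ be an intersection of $p$ matroids. In polynomial time one can find $x\in\zeta\mathbb{Z}^M$ that lies in all $p$ matroid polytopes and satisfies $H_\emptyset(x)\ge\optm/2-3m^2\eta$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $x\in[0,1]^M$.
\begin{enumerate}
\item[(a)] If $|D|\le n-1$, then $H(x)-H(x^{-D})\le\max_d\tau_d(x)$.
\item[(b)] If $0\le z\le x$, then for every item $e$,
\[
\Psi(S+e,z^{-\{e\}})-\Psi(S,x)\ge\frac{n-2}2w_e+g_e(x)-\big(H(x)-H(z)\big).
\]
\end{enumerate}
\end{lemma}

Any point of $\zeta\mathbb{Z}^M$ in a matroid polytope is the average of $\ell$ independent sets, and these can be found in polynomial time. This is Edmonds' matroid partition theorem~\cite{Edm}, applied with $\ell x_e$ parallel copies of each $e$. It turns the point of Lemma~\ref{lem:start} into the initial plans. We show that each turn decreases $\Psi$ by at most $10\eta$.

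\emph{The swaps.} A swap has $g_b>g_a+2\eta$. By \eqref{eq:step} and \eqref{eq:growth}, it increases $H$ by at least
\[
(1-2^{-\zeta})(g_b-2^\zeta g_a)\ge\frac\zeta2(2\eta-\zeta V)=\frac{\zeta\eta}2.
\]
Since $0\le H\le mV$, a turn has at most $2m\ell^2$ swaps. For the rest of the turn, $x$ denotes the vector after the swaps, and $g$ and $\tau$ are evaluated at $x$ unless stated otherwise.

\emph{The exchange.} Let $e$ be the chosen item, $A^*$ a plan containing it, and $u=1-x_e$. Work in the matroid contracted by $S$, and suppose that $A_j+e$ contains a circuit $C$. The item $e$ is spanned by $C-e$ but not by $A^*-e$. So some $b\in C-e$ is not spanned by $A^*-e$. Then $b\notin A^*$, and both $A_j-b+e$ and $A^*-e+b$ are independent. No swap is possible, so $\tilde g_b\le\tilde g_e+4\eta$. It follows that every item removed in line~\ref{line:exchange} has $g_b\le g_e+6\eta$.

Only the $\ell u$ plans that miss $e$ can lose an item. Let $y$ be the vector after these removals, so that $\|x-y\|_1\le u$. By \eqref{eq:step} and \eqref{eq:growth}, a removal preceded by $k$ others costs at most $(2^\zeta-1)2^{k\zeta}(g_e+6\eta)$. Summing over $k<\ell u$,
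\[
H(x)-H(y)\le(2^u-1)(g_e+6\eta).
\]

\emph{The deletions.} Let $D$ be the set deleted next. By \eqref{eq:growth}, $\tau_d(y)\le2^u\tau_d(x)$ for all $d$. Lemma~\ref{lem:round}(a) and the choice of $e$ give
\[
H(y)-H(y^{-D})\le2^u(\tau_e+2\eta).
\]

Now put $r=2^u\in[1,2]$, so that $2^{x_e}=2/r$. Adding the last two bounds,
\begin{align*}
H(x)-H(y^{-D})&\le(r-1)g_e+r\tau_e+10\eta\\
&=(r-1)g_e+(2-r)g_e+(n-2)\,r\Big(1-\frac r2\Big)w_e+10\eta\\
&\le g_e+\frac{n-2}2w_e+10\eta.
\end{align*}
By Lemma~\ref{lem:round}(b) with $z=y^{-D}$, the potential falls by at most $10\eta$.

There are at most $m$ picks, and $x=0$ at the end. Therefore
\[
\frac n2f(S)\ge\frac{\optm}2-3m^2\eta-10m\eta\ge\frac{\optm-26m^2\eta}2\ge\frac{1-\eps}2\,\optm.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:start}}]
Let $P$ be the intersection of the polytopes. Linear optimization over $P$ takes polynomial time~\cite{GLS}. Start from $x=0$. Repeat $\ell$ times: find $v\in P$ maximizing $\tilde g\cdot v$, and add $\zeta v$ to $x$. Since $\one_O\in P$, inequality \eqref{eq:sub} gives
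\[
g(x)\cdot v\ge\sum_{o\in O}g_o(x)-2m\eta\ge\optm-H(x)-2m\eta.
\]
Raise the coordinates one at a time, by a total of at most $m\zeta$. By \eqref{eq:step}, \eqref{eq:growth} and the concavity of $1-2^{-s}$, the value of $H$ grows by at least
\[
(1-2^{-\zeta})\,2^{-m\zeta}\,g(x)\cdot v\ge(1-2^{-\zeta})\big(g(x)\cdot v-m^2\eta\big),
\]
where we used $g(x)\cdot v\le mV$. So $\Delta=\optm-3m^2\eta-H(x)$ is replaced in each iteration by a number that is at most $2^{-\zeta}\Delta$. At the end, $x\in P$ and $H(x)\ge(\optm-3m^2\eta)/2$. Rounding the coordinates down to multiples of $\zeta$ stays in $P$ and costs at most $m\eta$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:round}}]
(a) Assume $D\neq\emptyset$, and let $d\in D$ maximize $(1-2^{-x_d})w_d$. Set the coordinates of $D$ to zero one at a time, starting with $d$. By \eqref{eq:step}, the first step costs $(2^{x_d}-1)g_d(x)$. By \eqref{eq:step} and \eqref{eq:gw}, each further item $d'$ costs at most $(1-2^{-x_{d'}})w_{d'}\le(1-2^{-x_d})w_d$. There are at most $n-2$ further items, so the total is at most $\tau_d(x)$.

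(b) We have $w_e+H_{S+e}(z^{-\{e\}})=\E f(R(z)+e\mid S)=H(z)+g_e(z)$, and $g_e(z)\ge g_e(x)$. Substitute this in the definition of $\Psi$.
\end{proof}

\subsection{Intersections of Matroids}\label{sec:intersection}

With $p$ matroids, one pick may force $p$ exchanges. When $n$ is large enough, the term $\frac{n-2}2w_e$ in Lemma~\ref{lem:round}(b) pays for them, and no swaps are needed.

\begin{theorem}\label{thm:intersection}
Let $n\ge4p+2$. An agent with a monotone objective whose constraint is an intersection of $p$ matroids has a policy that builds a feasible set $S$ with $f(S)\ge(1-\eps)\optm/n$, with probability at least $1-\eps$. The running time is polynomial in $m$, $n$ and $1/\eps$.
\end{theorem}

\begin{proof}
Let the matroids be $\M_1,\dots,\M_p$. The agent keeps a vector $x\in\zeta\mathbb{Z}^M$ that is supported on $Q$ and lies in the polytope of every contraction $\M_k/S$. She starts from Lemma~\ref{lem:start} and stops when $x=0$.

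In each turn, let $d$ maximize $\tilde\tau_d$ over the support of $x$, and let $W$ be the largest value of $w$ on this support. If $(n-2)w_d\ge2pW$, she picks $e=d$. Otherwise she picks an item $e$ of the support with $w_e=W$. Put $u=1-x_e$.

For each $k$ she writes $x$ as the average of $\ell$ independent sets of $\M_k/S$. From each of the $\ell u$ sets that miss $e$ she removes at most one item, so that $e$ can be added to it. This is possible because $e$ is not a loop of $\M_k/S$. Let $y$ be the coordinatewise minimum of the $p$ resulting averages. Then $y\le x$, $\|x-y\|_1\le pu$, and $y^{-\{e\}}$ lies in the polytope of every $\M_k/(S+e)$. After the opponent deletes $D$, the new vector is $y^{-(D+e)}$.

The partial derivatives of $H$ along the support of $x$ are at most $W\ln2$. Passing from $x$ to $x^{-D}$ and then to $y^{-D}$, Lemma~\ref{lem:round}(a) gives
\[
H(x)-H(y^{-D})\le\tau_d+2\eta+puW\ln2.
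\]
We claim that $\frac{n-2}2w_e+g_e\ge\tau_d+puW\ln2$. In the first case $e=d$, and since $2^{x_d}-1\le1$,
\[
\frac{n-2}2w_d+g_d-\tau_d\ge(n-2)\Big(2^{-x_d}-\frac12\Big)w_d=\frac{n-2}2(2^u-1)w_d\ge puW\ln2.
\]
In the second case, \eqref{eq:gw} and $n-2\ge4p$ give
\[
\tau_d\le\frac{n-1}2w_d<\frac{n-1}{n-2}\,pW\le\Big(p+\frac14\Big)W,
\qquad
\frac{n-2}2w_e\ge2pW\ge\Big(p+\frac14+p\ln2\Big)W.
\]
This proves the claim. By Lemma~\ref{lem:round}(b), each turn decreases $\Psi$ by at most $2\eta$, and we conclude as in Theorem~\ref{thm:matroid}.
\end{proof}

A condition of the form $n=\Omega(p)$ is necessary. Any policy yields an offline algorithm with the same ratio. For each $\gamma>0$ and all large $p$, polynomially many independence queries do not give ratio $p/(4+\gamma)$ for $p$-matroid intersection, even with unit weights~\cite[Theorem~1.5]{HM}.

\section{Improving on Greedy for All $p$-Systems}

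In this section, put
\[
\alpha=\frac{n-1}{n+2p+1},\qquad\kappa=\alpha^2,\qquad\delta=\frac{2\kappa}{n-1},\qquad\rho=n+p-\kappa.
\]
Then $\alpha,\kappa,\delta\in(0,1)$, and
\begin{equation}\label{eq:param}
(n-1)\delta=2\kappa,\qquad(p+1)\delta+\kappa=\alpha,\qquad(n+2p-1)\alpha=n-1-2\alpha.
\end{equation}

Besides $S$, the agent keeps a \emph{reserve} $B$ of live items, with $S\cup B\in\I$. She also keeps the list $Z$ of all items that she has \emph{examined}, including those deleted since. For $a\in Z$, let $Z_a$ be the set of items examined before $a$. Initially $S$, $B$ and $Z$ are empty. There are two kinds of \emph{candidates}:
\begin{itemize}
\item each $a\in B$, with priority $(1-\delta)f(a\mid S\cup Z_a)$;
\item each $e\in Q\setminus Z$ with $S\cup B+e\in\I$, with priority $\alpha f(e\mid S)+(1-\alpha)f(e\mid Z)$.
\end{itemize}

\begin{algorithm}[ht]
\caption{One turn of the greedy policy with a reserve. Each iteration is called a \emph{step}.}\label{pol:reserve}
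\begin{algorithmic}[1]
\State Remove the deleted items from $B$.
\Loop
\State If there is no candidate, stop. Otherwise let $e$ be a candidate of highest priority.
\State If $e\in B$, remove it from $B$, pick it, and end the turn.
\State Append $e$ to $Z$ and toss a fair coin.
\State On heads, pick $e$ and end the turn. On tails, add $e$ to $B$.
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:system}
Let $n\ge2$. An agent with a monotone objective and a $p$-system constraint who follows Policy~\ref{pol:reserve} builds, in polynomial time, a feasible set $S$ with $\E f(S)\ge\optm/\rho$, where
\[
\rho=n+p-\Big(\frac{n-1}{n+2p+1}\Big)^2\le n+p-1+\frac{4(p+1)}{n+2p+1}.
\]
\end{theorem}

\begin{proof}
The displayed inequality is $1-\alpha^2\le2(1-\alpha)$. Feasibility and the running time are clear from the description.

The reserve is empty when the policy stops, so every examined item has one of three types. It is \emph{prompt} if it was picked on heads, \emph{late} if it was picked from the reserve, and \emph{lost} if it was deleted while in the reserve. For $a\in Z$ we define the following numbers.
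\begin{itemize}
\item $g_a=f(a\mid Z_a)$, and $s_a=f(a\mid S)-g_a\ge0$, with $S$ taken just before $a$ is examined. So $a$ is examined at priority $g_a+\alpha s_a$.
\item $v_a=g_a$ if $a$ is prompt. Otherwise $v_a=f(a\mid S\cup Z_a)$, with $S$ taken at the start of the last step that begins with $a\in B$. Such a step exists, because tails does not end a turn.
\item $d_a=g_a-v_a\ge0$. Also $o_a=1$ if $a\in O$, and $o_a=0$ otherwise.
\end{itemize}
From here on, $S$ and $Z$ denote the final sets. The following bound holds for every outcome of the coins, and is proved after the theorem. We omit the subscript $a$ inside it.

\begin{lemma}\label{lem:charge}
We have $f(O)\le\alpha f(S)+\sum_{a\in Z}c_a$, where
\[
c_a=(1-\alpha)g+(p-o)(g+\alpha s)+
\begin{cases}
(n-1)(g+\alpha s)&\text{if $a$ is prompt,}\\
(n-1)(1-\delta)v&\text{if $a$ is late,}\\
o\,\alpha(g+s)-(p-o+1)(1-\delta)v&\text{if $a$ is lost.}
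\end{cases}
\]
\end{lemma}

Let $X=f(S)-\sum_{a\in S}v_a$. A prompt pick adds $v_a+s_a$ to the agent's value, and a late pick adds at least $v_a$. Moreover,
\[
\sum_{a\in Z}g_a=f(Z)=f(S)+\sum_{a\text{ lost}}f(a\mid S\cup Z_a)\le X+\sum_{a\in Z}v_a.
\]
These two observations give
\begin{equation}\label{eq:X}
\sum_{a\text{ prompt}}s_a\le X,\qquad\sum_{a\in Z}d_a\le X.
\end{equation}

Define the \emph{excess} of $a$ as $\xi_a=c_a-(\rho-\alpha)v_a$ if $a\in S$, and $\xi_a=c_a$ if $a$ is lost. Lemma~\ref{lem:charge} becomes
\begin{equation}\label{eq:excess}
f(O)\le\rho f(S)+\sum_{a\in Z}\xi_a-(\rho-\alpha)X.
\end{equation}
Put $K=p+1-\alpha+\kappa$. Substituting $g=v+d$ and using \eqref{eq:param}, we obtain
\begin{align*}
\text{prompt:}&&\xi&=(\kappa-o)g+(n+p-1-o)\alpha s,\\
\text{late:}&&\xi&=-(\kappa-o)g+(p-o)\alpha s+Kd-2og,\\
\text{lost, }o=0\text{:}&&\xi&=-\kappa g+p\alpha s+Kd,\\
\text{lost, }o=1\text{:}&&\xi&=-(\kappa-1)g+p\alpha s+(p-1+\kappa)d-(1-\kappa-p\delta)v.
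\end{align*}
In the last line, $p-1+\kappa\le K$ and $\kappa+p\delta\le\alpha<1$. Let $\chi_a=1$ if the coin of $a$ showed heads, and $\chi_a=-1$ otherwise. In all four cases,
\[
\xi_a\le\chi_a\big[(\kappa-o_a)g_a-p\alpha s_a\big]+Kd_a+
\begin{cases}(n+2p-1)\alpha s_a&\text{if $a$ is prompt,}\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:param} and $\kappa\le\alpha$,
\[
K+(n+2p-1)\alpha=n+p+\kappa-3\alpha\le\rho-\alpha.
\]
Combining this with \eqref{eq:X} and \eqref{eq:excess},
\[
f(O)\le\rho f(S)+\sum_{a\in Z}\chi_a\big[(\kappa-o_a)g_a-p\alpha s_a\big].
\]
The sum has at most $m$ terms, and each bracket is determined before its coin is tossed. So the sum has expectation zero, and $f(O)\le\rho\E f(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:charge}}]
Let $\sigma(e)=\alpha f(e\mid S)+(1-\alpha)f(e\mid Z)$, for the final sets $S$ and $Z$. Applying \eqref{eq:sub} to $S$ and to $Z$, and using monotonicity,
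\begin{equation}\label{eq:dual}
f(O)\le\alpha f(S)+(1-\alpha)\sum_{a\in Z}g_a+\sum_{e\in O}\sigma(e).
\end{equation}
We have $\sigma(a)=0$ for $a\in S$, and $\sigma(a)\le\alpha(g_a+s_a)$ for lost $a$. It remains to bound $\sigma$ on $O\setminus Z$.

\emph{Deleted items.} If $e$ is deleted, let $\pi(e)$ be the priority of the pick just before its deletion. Otherwise let $\pi(e)=0$. A lost item $a$ was a candidate in the step of that pick, so $\pi(a)\ge(1-\delta)v_a$. At most $n-1$ deletions follow each pick. Hence
\begin{equation}\label{eq:deleted}
\sum_{e\in O\setminus Z}\pi(e)\le(n-1)\Big(\sum_{a\text{ prompt}}(g_a+\alpha s_a)+\sum_{a\text{ late}}(1-\delta)v_a\Big)-\sum_{a\text{ lost}}(1-\delta)v_a.
\end{equation}

\emph{Blocked items.} For $\lambda>0$, consider the first step in which no candidate has priority above $\lambda$. There is one, since the last step has no candidates. Let $A_\lambda$ be the union of the agent's picks and her reserve at the start of this step.

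Suppose that $e\in O\setminus Z$ and $\pi(e)<\lambda<\sigma(e)$. The first inequality implies that $e$ is still live at the start of this step. If it were a candidate, its priority would be at least $\sigma(e)>\lambda$, by submodularity. So $A_\lambda$ blocks $e$. By \eqref{eq:block}, there are at most $\sum_{a\in A_\lambda}(p-o_a)$ such items $e$. Integrating over $\lambda$,
\begin{equation}\label{eq:blocked}
\sum_{e\in O\setminus Z}\big(\sigma(e)-\pi(e)\big)\le\sum_{a\in Z}(p-o_a)L_a,
\end{equation}
where $L_a$ is the measure of $\{\lambda>0:a\in A_\lambda\}$.

If $a\in A_\lambda$, then $a$ was examined in an earlier step, so $\lambda<g_a+\alpha s_a$. If $a$ is also lost, then it is in the reserve in the step defining $A_\lambda$, with priority at least $(1-\delta)v_a$. In that case $\lambda\ge(1-\delta)v_a$. Thus $L_a\le g_a+\alpha s_a$ for $a\in S$, and $L_a\le g_a+\alpha s_a-(1-\delta)v_a$ for lost $a$. Since $p-o_a\ge0$, substituting these bounds, \eqref{eq:deleted} and \eqref{eq:blocked} into \eqref{eq:dual} proves the lemma.
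\end{proof}

\section{It is Hard to Beat $n+p-1$}

An agent with unbounded computation can always reach $\optm/n$. She picks greedily inside $O$, where her constraint is vacuous, and the cardinality theorem of~\cite{ABLLR} applies. The next theorem shows that limited computation costs an additional $p-1$ on general $p$-systems. In particular, Theorem~\ref{thm:intersection} does not extend to them for any $p>1$, however large $n$ is.

\begin{theorem}\label{thm:lower}
Fix $n\ge2$ and a real $p\ge1$. No randomized policy that makes polynomially many independence queries has a constant ratio below $n+p-1$ on all $p$-systems. This holds even for $f(S)=|S|$, and even if the agent may take an infeasible set of items and name a feasible subset at the end.
\end{theorem}

\begin{proof}
Take $G$ disjoint groups of $n$ items each, with $G$ large. Let $k=\lceil nG/(n+p-1)\rceil$, so that $n(G-k)\le(p-1)k$. Let $\I_0$ consist of the sets that meet at most $k$ groups. For a collection $\mathcal B$ of $b=\lceil\sqrt G\rceil$ groups, let $\I_{\mathcal B}$ consist of $\I_0$ together with all sets that meet no group of $\mathcal B$.

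All these families are $p$-systems. Indeed, let $I$ be a basis of $Y$ with $I\ne Y$. Then $I$ meets at least $k$ groups, since otherwise any item could be added to it. Feasibility depends only on the groups that are met, so $I$ contains every item of $Y$ in those groups. Therefore
\[
|Y|\le|I|+n(G-k)\le|I|+(p-1)k\le p|I|.
\]

The other agents behave as follows. Whenever our agent takes an item, they take the other $n-1$ items of its group. At all other times they pass. So she holds at most one item from each group, while $\optm\ge n(G-b)$ under $\I_{\mathcal B}$.

We may assume that the policy queries its final solution, and that it makes at most $q=\mathrm{poly}(G)$ queries. Fix its coins and run it on $\I_0$. This run does not depend on $\mathcal B$. The run on $\I_{\mathcal B}$ is identical unless some set queried in the first run meets more than $k$ groups and avoids $\mathcal B$. For uniformly random $\mathcal B$, this has probability at most
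\[
q(1-b/G)^k\le qe^{-bk/G}=e^{-\Omega(\sqrt G)}.
\]
If the runs are identical, the solution lies in $\I_0$ and has at most $k$ items. In any case it has at most $G$ items. So for some $\mathcal B$ its expected size is at most $k+o(1)$. Finally, $n(G-b)/(k+o(1))$ tends to $n+p-1$ as $G\to\infty$.
\end{proof}

For additive objectives the bound is attained by greedy. To see this, let $S_\lambda$ be the set of greedy picks of value above $\lambda>0$. Each item of $O$ of value above $\lambda$ is in $S_\lambda$, is blocked by $S_\lambda$, or was deleted right after a pick from $S_\lambda$. By \eqref{eq:block}, there are at most $(n+p-1)|S_\lambda|$ such items. Integrating over $\lambda$ gives $\optm\le(n+p-1)f(S)$.

\section{Non-Monotone Objectives}\label{sec:nonmonotone}

The policy of~\cite{ABLLR} for non-monotone objectives divides the agent's turns between two solutions. The sampling method of~\cite{FHK,Cui} suits Round-Robin better, because discarding an item does not use up a turn.

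Let $q=1/(1+\sqrt{n+p-1})\le1/2$. The candidates are now the live, unexamined items $e$ with $S+e\in\I$ and $f(e\mid S)>0$. In each step the agent examines a candidate of largest marginal value, and records this value as $w_e$. With probability $q$ she picks it and ends her turn. Otherwise she discards it for good and takes another step. She stops when there is no candidate.

\begin{theorem}\label{thm:nonmonotone}
An agent with a non-negative submodular objective and a $p$-system constraint who follows this policy builds a feasible set $S$ with
\[
\E f(S)\ge\frac{\optm}{(1+\sqrt{n+p-1})^2}=\frac{\optm}{n+p+2\sqrt{n+p-1}}.
\]
\end{theorem}

\begin{proof}
The recorded values are non-increasing over time, and $f(S)=w(S)$, where $w(\cdot)$ denotes the sum of the recorded values. For $\lambda>0$, let $S_\lambda=\{e\in S:w_e>\lambda\}$. This is the agent's set at the first step with no candidate of marginal value above $\lambda$.

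Suppose that $o\in O$ is never examined and that $f(o\mid S)>\lambda$ for the final $S$. Then $o$ is not a candidate in that step. So it was deleted right after a pick from $S_\lambda$, or it is blocked by $S_\lambda$. By \eqref{eq:block}, there are at most $(n+p-1)|S_\lambda|-|S_\lambda\cap O|$ such items. Let $T$ be the set of discarded items; each $o\in T$ has $f(o\mid S)\le w_o$. Integrating over $\lambda$ and using \eqref{eq:sub},
\[
f(O\cup S)\le(n+p)f(S)-w(S\cap O)+w(T\cap O).
\]
Each $w_e$ is fixed before the coin of $e$ is tossed, so $\E w(T\cap O)=(1/q-1)\E w(S\cap O)$. Since $1/q\ge2$ and $w(S\cap O)\le f(S)$,
\[
\E f(O\cup S)\le(n+p-2+1/q)\E f(S).
\]

We now use \cite[Lemma~2.2]{BFNS}: if $h$ is non-negative and submodular, and a random set $S$ contains each item with probability at most $q$, not necessarily independently, then $\E h(S)\ge(1-q)h(\emptyset)$. Every item is examined at most once, so the lemma applies to $h(\cdot)=f(O\cup\cdot)$. It gives $\E f(O\cup S)\ge(1-q)\optm$. Finally, $(n+p-2+1/q)/(1-q)=(1+\sqrt{n+p-1})^2$.
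\end{proof}

\section{Discussion and Open Questions}

Up to an arbitrarily small $\eps$, we have determined the best polynomial-time ratio in Round-Robin in three settings. It is $n$ for monotone objectives on matroids, $n$ for monotone objectives on intersections of $p\le(n-2)/4$ matroids, and $n+p-1$ for additive objectives on $p$-systems. Three questions remain.

\smallskip
\noindent\textit{The exact ratio for $p$-systems.}
For monotone submodular objectives and $p>1$, we have not closed the gap between $n+p-1$ and $n+p-\big(\frac{n-1}{n+2p+1}\big)^2$. The gap vanishes as $n/p$ grows, but it is close to $1$ when $p$ is much larger than $n$. Is $n+p-1$ attainable for all $n\ge2$?

\smallskip
\noindent\textit{Non-monotone objectives.}
The upper and lower bounds differ by $O(\sqrt{n+p})$. Can this be reduced to a constant, at least for matroids?

\smallskip
\noindent\textit{Deterministic policies.}
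The policies of Section~\ref{sec:matroid} use randomness only to estimate marginal values, whereas Policy~\ref{pol:reserve} relies on coins that the opponent cannot predict. We do not know whether a deterministic polynomial-time policy has ratio below $n+p$ on all $p$-systems.

\end{document}
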